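# Exact exponent for rare fluctuations of a noise-driven Manakov soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that weak additive white noise changes the amplitude, frequency and polarization of a Manakov soliton by finite amounts. Its exponent is found exactly in the long-distance limit. The derivation uses the full field equation and makes no assumption about radiation or the number of solitons present along the way. The exponent is the smaller of two explicit quantities: the action of adiabatic perturbation theory, and the cost of erasing the soliton while a new one is grown. The non-Gaussian tail predicted by the Fokker-Planck approach is therefore exponentially exact up to a critical frequency shift, and exponentially too small beyond it. The results also hold for the scalar nonlinear Schrödinger equation.

## 1. Introduction

Amplifier noise makes the parameters of an optical soliton wander. Small deviations are Gaussian, and the best known example is the Gordon-Haus jitter [2]. Transmission errors, however, come from large and rare deviations, for which the Gaussian approximation fails.

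Such deviations are usually studied by replacing the field equation with Langevin equations for a few soliton parameters. For the nonlinear Schrödinger equation (NLSE), the reduced system has been treated by the instanton method [3] and through its Fokker-Planck equation [4]. It also guides importance sampling [5] and underlies capacity estimates [6]. Derevyanko, Prilepsky and Yakushev [1] extended the approach to the Manakov system. They obtained the probability density function (PDF) of amplitude and frequency, and a WKB approximation to the PDF of amplitude and polarization angle.

The reduction itself is an assumption. Falkovich et al [3] supported it by a perturbative estimate of the radiation near the one-soliton instanton. Such an estimate says nothing about fluctuations that leave the neighbourhood of a single soliton. For the full NLSE, Gautier [7] and Debussche and Gautier [8] proved large deviation principles and bounded the tails of the energy and arrival time, with constants that do not match. Poppe and Schäfer [9] compared the full and reduced problems numerically in a dissipative model. To our knowledge, the joint exponent for amplitude and frequency has not been determined from the field equation, even in the scalar case.

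In the present paper we determine this exponent, including its dependence on polarization. The main task is to bound from below the action of every possible fluctuation, including those containing radiation and bound states of arbitrarily many solitons.

Section 2 formulates the problem and the result. Section 3 constructs the two fluctuations that compete for the minimum. Section 4 describes the scattering data of stationary bound states, and Section 5 uses them to exclude every cheaper fluctuation. The averaging procedure is justified in the Appendix.

## 2. Optimal fluctuation problem for a Manakov soliton

Consider a field $u(z,t)\in\mathbb C^N$ obeying

$$iu_z+u_{tt}+2|u|^2u=\mathbf n,\qquad \overline{n_\alpha(z,t)\,n^*_\beta(z',t')}=D\,\delta_{\alpha\beta}\,\delta(z-z')\,\delta(t-t'), \tag{1}$$

with circular Gaussian noise. The Manakov system has $N=2$ and the NLSE has $N=1$. We write $\langle u,v\rangle=\mathrm{Re}\int u^\dagger v\,dt$, with norm $\|\cdot\|$. The noiseless flow conserves the matrix $Q=\int uu^\dagger dt$ and the mass $M=\mathrm{Tr}\,Q=\|u\|^2$.

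A soliton of amplitude $\eta>0$, frequency $\xi$ and unit polarization vector $c$ is

$$u=2\eta\,c\;\mathrm{sech}[2\eta(t-T)]\;e^{2i\xi(t-T)+i\theta},\qquad M=4\eta . \tag{2}$$

Our sign of $\xi$ is opposite to that of [1]. The input is a soliton $(\eta_0,\xi_0,c_0)$. For given output parameters $(\eta,\xi,c)$, put

$$\Delta=|\xi-\xi_0|,\qquad \gamma=|c^\dagger c_0| .$$

We consider two open sets of output fields $u(Z)$, for small $r>0$:

- $\mathcal S_r$: the field is within $L^2$ distance $r$ of a soliton $(\eta,\xi,c)$, with any position and phase.
- $\mathcal E_r$: the field has a scattering eigenvalue within $r$ of $\xi+i\eta$, whatever else it contains.

Let $I_Z(\mathcal O)$ be the infimum of $\int_0^Z\|f\|^2dz$ over all forces for which the solution of

$$u_z=i(u_{tt}+2|u|^2u)+f \tag{3}$$

ends in $\mathcal O$. We use the standard $L^2$ well-posedness and stability theory of (3) [10], which does not depend on $N$.

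As in [7, 8], noise that is white in $t$ is understood as a limit. Project $\mathbf n$ on the first $K$ Hermite functions. The solution then depends continuously on the driving Brownian path at every path of finite action. Schilder's theorem and the contraction principle give, for open $\mathcal O$,

$$-I_Z(\mathcal O)\le\liminf_{K\to\infty}\liminf_{D\to0}D\ln\mathrm{Prob}(\mathcal O)\le\limsup_{K\to\infty}\limsup_{D\to0}D\ln\mathrm{Prob}(\mathcal O)\le-I_Z(\overline{\mathcal O}). \tag{4}$$

The first inequality uses the $L^2$ convergence of projected forces. The closures of our sets lie in $\mathcal S_{2r}$ and $\mathcal E_{2r}$, so it remains to calculate $I_Z$. Define

$$W_\gamma(\eta)=4\max_{0\le\omega<\pi}\Big\{\sqrt3\,\Delta\,\omega+\frac{\omega}{\sin\omega}\big[(\eta+\eta_0)\cos\omega-2\gamma\sqrt{\eta\eta_0}\,\big]\Big\}. \tag{5}$$

Below, $\mathrm{Lim}$ means either the lower or the upper limit as $Z\to\infty$, followed by $r\to0$.

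**Theorem.** *For all input and output parameters,*

$$\mathrm{Lim}\;Z\,I_Z(\mathcal S_r)=\min\{W_\gamma(\eta),\;4(\eta+\eta_0)\}. \tag{6}$$

*Moreover,*

$$\min\Big\{\inf_{\eta'\ge\eta}W_1(\eta'),\,4\eta\Big\}\le\mathrm{Lim}\;Z\,I_Z(\mathcal E_r)\le\min\{W_1(\eta),\,4\eta\}. \tag{7}$$

*The bounds in (7) coincide for all sufficiently large $\Delta$, and also whenever*

$$\eta\ge\eta_0,\qquad \sqrt3\,\Delta\le\eta\arccos\sqrt{\eta_0/\eta}+\sqrt{\eta_0(\eta-\eta_0)} . \tag{8}$$

Thus the probability of receiving the soliton $(\eta,\xi,c)$ is, to exponential accuracy,

$$\exp\Big[-\frac{\min\{W_\gamma(\eta),\,4(\eta+\eta_0)\}}{DZ}\Big].$$

The function $W_1$ is the saddle-point exponent of the amplitude-frequency PDF of [1]. At $\Delta=0$ we have $W_\gamma=4(\eta+\eta_0-2\gamma\sqrt{\eta\eta_0})$. This is the leading WKB exponent of [1] when $\gamma=|\cos(\beta-\beta_0)|$, with $\beta$ the polarization angle.

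For large shifts $W_\gamma\sim4\sqrt3\,\pi\Delta$, whereas (6) saturates. For example, if $\eta=\eta_0$ and $\gamma=1$, then (5) has the parametric form

$$\sqrt3\,\Delta=\eta_0\,\frac{\omega+\sin\omega}{\cos^2(\omega/2)},\qquad W_1=\frac{4\eta_0\,\omega^2}{\cos^2(\omega/2)} .$$

The true exponent has a corner where $\omega^2=1+\cos\omega$, that is, at $\Delta\approx1.75\,\eta_0$. It is constant beyond this point.

## 3. Two competing fluctuations

This section proves the upper bounds in (6) and (7).

### 3.1. Adiabatic deformation

Let $s=z/Z$, and let a prime denote $d/ds$. Take a smooth path $\xi(s)$, $\psi(s)\in\mathbb C^N\setminus\{0\}$, and put

$$\eta=|\psi|^2/4,\qquad \tau=t-T,\qquad e=\sqrt\eta\,\mathrm{sech}(2\eta\tau),\qquad S=\psi e .$$

Then $\|e\|=1$ and $\|S_\tau\|^2=|\psi|^6/12$. Substitute

$$u=e^{i\theta+2i\xi\tau}\,(S+Z^{-1}\phi),\qquad T_z=4\xi,\qquad\theta_z=4(\xi^2+\eta^2),$$

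into (3). Up to the phase factor, the required force is

$$Z^{-1}\big[S_s+2i\xi'\tau S+i\mathcal L\phi\big]+O(Z^{-2}),$$

$$\mathcal L\phi=-\phi_{\tau\tau}+4\eta^2\phi-2|S|^2\phi-4\,\mathrm{Re}(S^\dagger\phi)\,S .$$

The operator $\mathcal L$ is a direct sum of the usual self-adjoint Fredholm operators $L_\pm$ [11]. Its kernel is spanned by $S_\tau$, $iS$ and the fields $ec_\perp$ with $c_\perp^\dagger\psi=0$. The range of $i\mathcal L$ is therefore the orthogonal complement of $iS_\tau$, $S$ and the $ec_\perp$. Put

$$h=\psi'e-12\,i\,\xi'|\psi|^{-4}S_\tau .$$

By parity, $\langle e,e_s\rangle=0$ and $\langle\tau S,S_\tau\rangle=-|\psi|^2/2$, the difference $S_s+2i\xi'\tau S-h$ lies in this range. We can thus choose $\phi(s)\in H^2$, smooth in $s$, so that the bracket equals $h$.

Switching $\phi$ on and off over unit intervals of $z$ at the two ends costs $O(Z^{-2})$. Exact solitons are then connected with action

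$$\frac1Z\int_0^1\Big(|\psi'|^2+\frac{12\,\xi'^2}{|\psi|^2}\Big)ds+O(Z^{-2}). \tag{9}$$

Let $\psi_0=2\sqrt{\eta_0}\,c_0$ and $\psi_1=2\sqrt\eta\,c$ be the end points, with phases chosen so that $\psi_0^\dagger\psi_1\ge0$. Take

$$\psi(s)=\frac{\psi_0\sin\omega(1-s)+\psi_1\sin\omega s}{\sin\omega},\qquad \xi'=\pm\frac{\omega|\psi|^2}{2\sqrt3}.$$

This $\psi$ never vanishes. Four times the braces in (5) equals $4\sqrt3\,\Delta\omega+\int(|\psi'|^2-\omega^2|\psi|^2)ds$. The maximizing $\omega$ therefore satisfies

$$2\sqrt3\,\Delta=\omega\int_0^1|\psi|^2ds. \tag{10}$$

For this $\omega$ the total frequency shift is $\Delta$, and the integral in (9) equals $W_\gamma$.

### 3.2. Replacement of the soliton

Put $u=(1-z/Z)v$, where $v_z=iv_{tt}+2i(1-z/Z)^2|v|^2v$ and $v(0)$ is the input soliton. The norm of $v$ is constant and $f=-v/Z$. This erases the soliton with action exactly $4\eta_0/Z$. The reversed construction creates the output soliton from zero with action $4\eta/Z$, the value found in [3] within the adiabatic approximation.

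Add the two solutions, with the second translated far away in $t$. Both are continuous in $z$ with values in $H^1$, so the cross terms tend to zero in $L^2$ as the separation grows. Hence $ZI_Z(\mathcal S_r)\le4(\eta+\eta_0)$ for every $Z$.

For $\mathcal E_r$ the input need not be erased, since the eigenvalues of widely separated pulses approach those of the individual pulses (see (A.1)). Hence $ZI_Z(\mathcal E_r)\le4\eta$.

## 4. Scattering data of stationary bound states

### 4.1. Basic estimates

The use of the transmission coefficient and its local conservation laws for rough fields goes back to [12, 13]. We derive the versions needed here.

For $\lambda=x+iy$ with $y>0$, let $J=(p,q)\in\mathbb C\times\mathbb C^N$ solve

$$p_t=-u^\dagger q,\qquad q_t=2i\lambda q+up,\qquad J(-\infty)=(1,0),$$

and put $a(\lambda;u)=p(+\infty)$. The zeros of $a$ are the eigenvalues. For the soliton (2), $a=(\lambda-\xi-i\eta)/(\lambda-\xi+i\eta)$.

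First let $u$ have compact support. Since $(|J|^2)_t=-4y|q|^2$, the propagator is a contraction, $|J|$ decreases from $1$ to $|a|$, and $4y\|q\|^2=1-|a|^2$. The adjoint solution $(\tilde p,\tilde q)$ normalized at $+\infty$ obeys the same bounds. The variation of $a$ in a direction $h$ is

$$\delta a=\int(\tilde q\,h\,p-\tilde p\,h^\dagger q)\,dt .$$

Normalizing the adjoint solution at a finite point gives likewise $|\delta J(t)|\le\|h\|/\sqrt y$. Hence $J\in L^\infty$, $q\in L^2$, $a$ and $\delta a$ extend to locally Lipschitz functions of $u\in L^2$. With

$$U=-\ln|a|\ge0,\qquad G(\lambda;u,h)=\delta a/a,$$

the Cauchy-Schwarz inequality yields

$$|\delta a|\le\|h\|/\sqrt y,\qquad |G|\le\|h\|\sqrt{2U/y}\;e^{U}. \tag{11}$$

If also $h\in L^1$, the Dyson series bounds the first two $\varepsilon$-derivatives of $a(\lambda;u+\varepsilon h)$ by $\|h\|_1$ and $\|h\|_1^2$. Applying $\varphi_\varepsilon^2\le2\varphi\sup|\varphi_{\varepsilon\varepsilon}|$ to the nonnegative function $\varphi=1-|a|^2$ gives

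$$|\mathrm{Re}\,G|\le2\|h\|_1\sqrt U\,e^{2U}. \tag{12}$$

Let $R$ be convolution with $e^{2i\lambda t}1_{t>0}$. The ratio $b=q/p$ satisfies $b=Ru+R(b\,u^\dagger b)$. For $y\ge2M$ this is solved by contraction, with $\|b\|_\infty\le2\|Ru\|_\infty\le\sqrt{M/y}$. Since $\ln a=-\int u^\dagger b\,dt$,

$$\ln a=-\frac i2\int\frac{d\sigma_u(k)}{\lambda-k}+\mathcal N,\qquad \mathcal N=-\int(R^*u)^\dagger b\;(u^\dagger b)\,dt . \tag{13}$$

Here $\sigma_u$ is the power spectrum of $u$ with respect to the waves $e^{2ikt}$, of total mass $M$. We have $|\mathcal N|\le M\|b\|_\infty^2/(2y)$. For fixed $u$, $\|b\|_\infty=o(y^{-1/2})$ as $y\to\infty$, while $\|\delta b\|_\infty=O(y^{-1/2})$. Thus both $\mathcal N$ and $\delta\mathcal N$ are $o(y^{-2})$.

The canonical factorization of a bounded analytic function, combined with (13), gives

$$a=\prod_j\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\;\exp\Big[-\frac i2\int\frac{d\nu(k)}{\lambda-k}\Big],\qquad\lambda_j=\xi_j+i\eta_j,\quad\nu\ge0 . \tag{14}$$

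The measure $\mu=\sum_j4\eta_j\delta_{\xi_j}+\nu$ has total mass $M$ and describes how the mass is distributed over frequencies. In particular, $\eta_j\le M/4$, and $U\le2M/y$ for $y\ge M/2$.

For the noiseless flow, the second equation of the Lax pair reads $J_z=-2\lambda J_t+VJ$, with $V$ anti-Hermitian. It shows that $a$ is conserved. When $a(\lambda)\neq0$, it also gives a local conservation law $\partial_z\rho_\lambda+\partial_tj_\lambda=0$, with $\rho_\lambda=-\partial_t\ln|J|$ and $j_\lambda=\partial_z\ln|J|$. Writing $\hat q=q/|J|$, we find

$$\rho_\lambda=2y|\hat q|^2,\qquad\int\rho_\lambda\,dt=U,\qquad j_\lambda=4x\rho_\lambda+4y\,\frac{\mathrm{Im}(p\,\hat q^\dagger u)}{|J|}. \tag{15}$$

These identities pass from smooth to $L^2$ solutions by continuity. So does the chain rule: along (3), $da/dz$ is the variation of $a$ in the direction $f$.

### 4.2. Stationary states

**Lemma 1.** *Let $\mathbb E$ be the mean over an ergodic probability measure for the noiseless flow on nonzero fields $w\in L^2$, taken modulo translations. The following statements hold almost surely.*

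*(i) The measure $\nu$ vanishes, and all eigenvalues lie on one line $x=\xi_w$. With $d=|x-\xi_w|$,*

$$U\le\frac{yM}{2d^2},\qquad U\le\sum_j\ln\Big(1+\frac{2\eta_j}d\Big)\le\frac M{2d}. \tag{16}$$

*(ii) For every $h\in L^2$, the rule $G(\bar\lambda)=-\overline{G(\lambda)}$ continues $G$ analytically across $\mathbb R\setminus\{\xi_w\}$. With $U$ extended evenly in $y$,*

$$|G|\le\sqrt M\,\|h\|\,e^U/d. \tag{17}$$

*For $|\lambda-\xi_w|\ge M$ one has $|G|\le C\sqrt M\|h\|/|\lambda-\xi_w|$ and*

$$G=-\frac i2\Big[\frac{2\langle w,h\rangle}{\lambda-\xi_w}+\frac{\langle\Pi w,h\rangle}{(\lambda-\xi_w)^2}+\dots\Big],\qquad\Pi w=-iw_t-2\xi_ww\in L^2 . \tag{18}$$

*(iii) For every Hermitian matrix $A$,*

$$\mathbb E\langle Aw,\Pi w\rangle=0,\qquad\mathbb E\|\Pi w\|^2\le M^3/12 . \tag{19}$$

*Proof.* By ergodicity, every conserved quantity is almost surely constant. For two local conservation laws $(\rho,j)$ and $(\tilde\rho,\tilde j)$, consider the functional of interaction Morawetz type [14]

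$$\iint L\tanh\frac{t-t'}L\;\rho(t)\,\tilde\rho(t')\,dt\,dt' .$$

It is bounded and translation invariant, so its mean does not depend on $z$. Differentiating and letting $L\to\infty$ gives $\int\tilde\rho\cdot\mathbb E\int j=\int\rho\cdot\mathbb E\int\tilde j$. Since $\int\rho_\lambda>0$, there is a single number $\xi_w$ such that

$$\mathbb E\int j\,dt=4\xi_w\int\rho\,dt \tag{20}$$

for all laws whose density and flux are bounded in $L^1$.

(i) Apply (20) to (15), and put $\ell=\|\hat q\|^2=U/(2y)$. Then

$$2d\,\ell\le\mathbb E\int|w||\hat q|\,dt\le\sqrt{M\ell}.$$

This is the first bound in (16). It excludes zeros off the line $x=\xi_w$ and confines $\nu$ to the point $\xi_w$.

To exclude an atom there, let $\epsilon_L(w)$ be the smallest norm of $w$ outside an interval of length $L$. Since $|\hat q|\le1$, we also have $2d\ell\le\sqrt{LM}+\sqrt\ell\;\mathbb E\epsilon_L$. Therefore

$$2d^2\ell\le d\sqrt{LM}+\tfrac12\sqrt M\;\mathbb E\epsilon_L .$$

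Letting $d\to0$ and then $L\to\infty$ shows that $d^2\ell\to0$. At $y=d$, however, (14) gives $d^2\ell\ge\nu(\{\xi_w\})/8$. Hence $\nu=0$. The second bound in (16) now follows from the product (14).

(ii) For $y>0$, (17) follows from (11) and (16). If $h\in L^1\cap L^2$, then (12) shows that $\mathrm{Re}\,G\to0$ on $\mathbb R\setminus\{\xi_w\}$, and the reflection principle applies. Density and (17) extend this to all $h$. The bound for $|\lambda-\xi_w|\ge M$ follows from (17) when $d\ge|y|$, and from (11) with $U\le2M/|y|$ otherwise.

For a Schwartz function $h$, comparison with the variation of (13) identifies the two numerators in (18) as $2\langle w,h\rangle$ and $\langle w,-ih_t-2\xi_wh\rangle$. Cauchy's estimate bounds the latter by $CM^{3/2}\|h\|$. Thus $w\in H^1$, $\|\Pi w\|\le CM^{3/2}$, and (18) holds for all $h$.

(iii) We may now apply (20) to $\rho=w^\dagger Aw$, $j=2\,\mathrm{Im}(w^\dagger Aw_t)$. This gives the first relation. For the momentum density $\rho=\mathrm{Re}(w^\dagger\Pi w)$,

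$$j-4\xi_w\rho=2|\Pi w|^2-|w|^4-\tfrac12(|w|^2)_{tt}.$$

The last term drops out of the interaction identity as $L\to\infty$, after integration by parts. Hence $2\mathbb E\|\Pi w\|^2=\mathbb E\int|w|^4dt$. The sharp Gagliardo-Nirenberg inequality [15] states that $\int|w|^4dt\le3^{-1/2}M^{3/2}\|\partial_t|w|\|$. Together with $|\partial_t|w||\le|\Pi w|$, this gives the second relation. ∎

## 5. Lower bound for an arbitrary fluctuation

### 5.1. Averaged equations

Take $Z_n\to\infty$, $r_n\to0$, and forces $f_n$ whose solutions $u_n$ end in $\mathcal S_{r_n}$ or in $\mathcal E_{r_n}$. Put

$$v_n(s)=u_n(Z_ns),\qquad h_n(s)=Z_nf_n(Z_ns),$$

and suppose that

$$Z_n\int_0^{Z_n}\|f_n\|^2dz=\int_0^1\|h_n\|^2ds\to\mathcal A<\infty .$$

By a diagonal argument, it suffices to bound $\mathcal A$ from below. The next lemma, proved in the Appendix, says that on average the field consists of stationary bound states and linear waves.

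**Lemma 2.** *Along a subsequence, $a(\lambda;v_n(s))\to a_s(\lambda)$ and $Q(v_n(s))\to Q(s)$, uniformly in $s$ and locally uniformly in $\lambda$. The limits are absolutely continuous in $s$. Every $a_s$ has the form (14), with associated $U_s,\nu_s,\mu_s$, and $\mu_s(\mathbb R)\le\mathrm{Tr}\,Q(s)$.*

*For almost every $s$ there are a number $\kappa(s)\ge0$, a measure $\pi_s$ on pairs $(w,h)$ modulo translations, and real measures $g_s,\sigma_s$ on $\mathbb R$, with the following properties. The $w$-marginal of $\pi_s$ is a superposition of measures of the kind in Lemma 1. For $\pi_s$-almost every $w$, the function $a(\cdot\,;w)$ is a factor of the Blaschke product of $a_s$. Finally,*

$$\mu_s=\int M(w)\,\delta_{\xi_w}\,d\pi_s+\nu_s,\qquad\int U(\lambda;w)\,d\pi_s\le U_s(\lambda), \tag{21}$$

$$G_s:=\frac{\partial_sa_s}{a_s}=\int G(\lambda;w,h)\,d\pi_s-\frac i2\int\frac{dg_s(k)}{\lambda-k}, \tag{22}$$

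$$\int_0^1\kappa^2ds\le\mathcal A,\qquad\int\|h\|^2d\pi_s+\sigma_s(\mathbb R)\le\kappa^2,\qquad\nu_s+\varepsilon g_s+\varepsilon^2\sigma_s\ge0\quad(\varepsilon\in\mathbb R), \tag{23}$$

$$\int\|h-Aw\|^2d\pi_s\le\kappa^2-\mathrm{Tr}(AQ')+\mathrm{Tr}(A^2Q)\qquad(A=A^\dagger). \tag{24}$$

From (11) and (21),

$$\int|G|\,d\pi_s\le\kappa\sqrt{2U_s/y}\;e^{U_s}. \tag{25}$$

Eigenvalues may accumulate at the real axis, where $G$ can be exponentially large. The following form of the Phragmén-Lindelöf principle will show that no mass or momentum is lost at such points.

**Lemma 3.** *Let $F$ be analytic in $\mathbb C\setminus\{0\}$ and vanish at infinity. Suppose that for every $\epsilon>0$ one has $|F(\lambda)|\le C_\epsilon e^{\epsilon/|x|}$ for $|\lambda|\le1$. If $F(x)=o(|x|^{-l})$ as real $x\to0$, where $l$ is a positive integer, then $F$ is a polynomial in $1/\lambda$ of degree less than $l$.*

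*Proof.* The function $v=\frac12\ln(1+|F/C_\epsilon|^2)$ is subharmonic, and $0\le v\le1+\epsilon/|x|$. By the local maximum principle [16, Theorem 9.20], $v(\lambda)^{1/2}$ is at most an absolute constant times the mean of $v^{1/2}$ over the disc of radius $|\lambda|/2$ about $\lambda$. Hence $v\le C(1+\epsilon/|\lambda|)$ near zero, and $F(1/\zeta)$ is entire of zero exponential type.

Subtract its Taylor polynomial of degree $l-1$ and divide by $\zeta^l$. The result has zero type and tends to zero along the real axis, so it vanishes by the Phragmén-Lindelöf theorem. ∎

### 5.2. Motion of the eigenvalues

Call the set of all zeros of $a_s$ with a given real part $\xi_\alpha$ a *cluster*. Let $m_\alpha=4\sum\eta_j$ be its mass and $B_\alpha$ its Blaschke product.

**Lemma 4.** *The real parts of the zeros are described by countably many absolutely continuous branches. For almost every $s$, all branches in a cluster have the same derivative $\xi_\alpha'$, and*

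$$m_\alpha\xi_\alpha'=\int_{\xi_w=\xi_\alpha}\langle\Pi w,h\rangle\,d\pi_s . \tag{26}$$

*Proof.* Take a closed disc in the upper half-plane and an interval of $s$ on which $|a_s|$ is bounded below on its boundary. Countably many such discs and intervals cover all zeros. Let $x_1\le\dots\le x_l$ be the real parts of the zeros in the disc, with multiplicity. Put $X_j=x_1+\dots+x_j$ and $X_0=0$.

Call $j$ a corner at time $s$ if $j\in\{0,l\}$ or $x_j(s)<x_{j+1}(s)$. Near such a time, the argument principle shows that $X_j$ is absolutely continuous. Its derivative is minus the real part of the sum of the residues of $G_s$ at the first $j$ zeros. In (22) these residues come from the states with $\xi_w\le x_j$, which have no other poles in the disc. We can therefore integrate their contribution around the boundary of the disc. By (25), $|X_j'|\le C\kappa$, with $C$ independent of the gap $x_{j+1}-x_j$.

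Fix $s_1$ and consider $\min_j[X_j(s)-X_j(s_1)]$. Between consecutive corners at time $s$ the bracket is concave in $j$, so the minimum is attained at a corner. It follows that the continuous function

$$\min_j\,[X_j(s)-X_j(s_1)]+C\int_{s_1}^s\kappa$$

is, at every $s$, no smaller than at all sufficiently close earlier times. It is thus nondecreasing. Reversing time as well gives $|X_j(s)-X_j(s_1)|\le C|\int_{s_1}^s\kappa|$. Hence all the $x_j$ are absolutely continuous. Two such functions have equal derivatives almost everywhere on the set where they coincide, which defines $\xi'_\alpha$.

Now fix a time $s$ at which all these derivatives exist, and shift $\lambda$ so that $\xi_\alpha=0$. Put

$$F(\lambda)=\int_{\xi_w=0}G\,d\pi_s+\xi_\alpha'\,\partial_\lambda\ln B_\alpha .$$

For a zero in the cluster, let $Y_{s+\delta}$ be the monic polynomial whose roots are the nearby zeros of $a_{s+\delta}$. Their real parts are $\xi_\alpha'\delta+o(\delta)$. Hence $Y_{s+\delta}(\lambda+\xi_\alpha'\delta)$ differs by $o(\delta)$ from a monic polynomial with purely imaginary roots. It follows that

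$$(\partial_sY_s+\xi_\alpha'\,\partial_\lambda Y_s)/Y_s$$

is real on the imaginary axis. By (22), this rational function is the principal part of $F$ at the zero. Consequently

$$\tilde F(\lambda)=F(\lambda)-\overline{F(-\bar\lambda)}$$

has no poles in the upper half-plane. By reflection it is analytic in $\mathbb C\setminus\{0\}$, and it vanishes at infinity.

By (16) and (17), the integral in $F$ is bounded by

$$\frac{\sqrt{m_\alpha}\,\kappa}{|x|}\,\exp\sum_j\ln\Big(1+\frac{2\eta_j}{|x|}\Big).$$

The sum is $o(1/|x|)$ because $\sum\eta_j<\infty$. On the real axis the exponential factor can be omitted. Also,

$$\partial_\lambda\ln B_\alpha=\sum_j\frac{2i\eta_j}{\lambda^2+\eta_j^2}$$

is bounded by $m_\alpha/(2x^2)$ and is $o(x^{-2})$ on the real axis. Lemma 3 with $l=2$ gives $\tilde F=\mathrm{const}/\lambda$. By (18), the coefficient of $\lambda^{-2}$ in $\tilde F$ is

$$-i\Big[\int_{\xi_w=0}\langle\Pi w,h\rangle\,d\pi_s-m_\alpha\xi_\alpha'\Big].$$

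Its vanishing proves (26). ∎

By (19) we may replace $h$ with $h-Aw$ in (26). Within a cluster, $M(w)\le m_\alpha$ and $\int M(w)\,d\pi_s=m_\alpha$, so $\int\|\Pi w\|^2d\pi_s\le m_\alpha^3/12$. The Cauchy-Schwarz inequality gives, for any $\omega\ge0$,

$$\int_{\xi_w=\xi_\alpha}\|h-Aw\|^2d\pi_s\ge\frac{12\,\xi_\alpha'^2}{m_\alpha}\ge4\sqrt3\,\omega|\xi_\alpha'|-\omega^2m_\alpha .$$

Summing over the clusters and using (24), we obtain

$$\kappa^2\ge\mathrm{Tr}(AQ')-\mathrm{Tr}\big[(A^2+\omega^2)Q\big]+4\sqrt3\,\omega\sum_\alpha|\xi_\alpha'| . \tag{27}$$

Let $\Omega$ be the set of real parts of all zeros of all the $a_s$. Enumerate the branches, and keep each one only at the times when it differs from every earlier branch. The image of a set under an absolutely continuous function has measure at most the integral of the modulus of the derivative over that set. Hence

$$|\Omega|\le\int_0^1\sum_\alpha|\xi_\alpha'|\,ds . \tag{28}$$

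### 5.3. Frequencies that no soliton visits

We next show that almost every frequency outside $\Omega$ is a barrier to the transfer of mass.

**Lemma 5.** *The set of points which are atoms of $\nu_s$ for at least one $s$ has Lebesgue measure zero.*

*Proof.* Fix a bounded interval $\mathcal I$ and a level $L>0$. For a state of Lemma 1, put

$$H_y(w,h)=\int_{\mathcal I}|\mathrm{Re}\,G(x+iy)|\;1_{U<L}\,dx .$$

We claim that $H_y\le C_L\sqrt M\|h\|$ for all $y>0$. Let $d_0=4\max(y,\sqrt{yM})$. On the part $d\le d_0$ the claim follows from (11), using $U<L$ if $y\le M$ and $U\le2M/y$ otherwise.

For $d\ge d_0$, take the disc centred at $x$ with radius $\min(d/2,d^2/M)\ge2y$. In this disc $U\le2$ and $|G|\le C\sqrt M\|h\|/d$. Since $\mathrm{Re}\,G(x)=0$, Cauchy's estimate gives

$$|\mathrm{Re}\,G(x+iy)|\le C\sqrt M\,\|h\|\;y\,(d^{-2}+Md^{-3}).$$

Integration over $d\ge d_0$ proves the claim.

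For $h\in L^1\cap L^2$, (12) and (16) show that $H_y\to0$ as $y\to0$. The uniform bound extends this to all $h\in L^2$. By dominated convergence, $\iint H_y\,d\pi_s\,ds\to0$.

Now integrate the inequality

$$\sup_s\min(U_s,L)\le U_0+\int_0^1|\mathrm{Re}\,G_s|\,1_{U_s<L}\,ds$$

over $x\in\mathcal I$. The term $U_0$ contributes at most $2\pi\eta_0$. The term with $g_s$ in (22) contributes at most $\frac\pi2\int|g_s|(\mathbb R)\,ds$, which is finite by (23). The remaining contribution is at most $\iint H_y\,d\pi_s\,ds$, because $U(\lambda;w)\le U_s(\lambda)$.

If $x$ is an atom of some $\nu_s$, the left side tends to $L$ as $y\to0$. By Fatou's lemma, such points of $\mathcal I$ have outer measure at most $C/L$, with $C$ independent of $L$. Let $L\to\infty$. ∎

**Lemma 6.** *Suppose that $\mu_s(\{\xi_*\})=0$ for all $s\in[0,1]$. Let $m^-(s)$ and $m^+(s)$ be the masses of $\mu_s$ to the left and to the right of $\xi_*$. Then*

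$$\mathcal A\ge\sum_\pm\Big(\sqrt{m^\pm(1)}-\sqrt{m^\pm(0)}\Big)^2 . \tag{29}$$

*Proof.* Set $\xi_*=0$. We first show that

$$\sup_s\mu_s([-\delta,\delta])\to0\qquad(\delta\to0). \tag{30}$$

Otherwise $\mu_{s_n}([-\delta_n,\delta_n])\ge\epsilon$ for some $s_n\to s$ and $\delta_n\to0$. The eigenvalues in these strips tend to zero, since $a_s$ has no zeros on the imaginary axis. Passing to the limit in (14) gives $U_s\ge\epsilon y/(2|\lambda|^2)$. The greatest harmonic minorant of $U_s$ is the part due to $\nu_s$, so $\nu_s(\{0\})\ge\epsilon$. This contradicts the hypothesis.

Split (14) and (22) according to the signs of $\xi_j$, $k$ and $\xi_w$:

$$\ln a_s=\Lambda_s^-+\Lambda_s^+,\qquad G_s=G_s^-+G_s^+ .$$

The logarithms vanish at $i\infty$ and have cuts along the segments $[\bar\lambda_j,\lambda_j]$. For fixed $s_1$, put

$$F^\pm=\Lambda^\pm_{s_1}-\Lambda^\pm_0-\int_0^{s_1}G_s^\pm\,ds .$$

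By Lemma 1, $F^-$ is analytic for $x>0$ and $F^+$ is analytic for $x<0$. By compactness, each point $iy$ with $y>0$ has a neighbourhood free of zeros and cuts for all $s$. By (25) and reflection, both functions therefore extend across the imaginary axis away from the origin. There $F^-+F^+=0$ by (22).

Thus $F^-$ and $-F^+$ join into one function $F$, analytic in $\mathbb C\setminus\{0\}$. It vanishes at infinity by Lemma 1(ii). For $x>0$,

$$|\Lambda^-_s|\le\frac12\int_{k<0}\frac{d\mu_s}{x-k},\qquad
|G_s^-|\le\int_{\xi_w<0}\frac{\sqrt{M(w)}\,\|h\|\,e^{U(\lambda;w)}}{x-\xi_w}\,d\pi_s+\frac12\int_{k<0}\frac{d|g_s|}{x-k},$$

with symmetric bounds for $x<0$.

Given $\epsilon$, choose $\delta$ so that the supremum in (30) is at most $\epsilon$. Then (16) gives $U(\lambda;w)\le\epsilon/(2|x|)+C/\delta$ in these integrals. This is the growth condition of Lemma 3. On the real axis $U(\lambda;w)=0$, and dominated convergence gives $xF(x)\to0$. Lemma 3 with $l=1$ shows that $F\equiv0$.

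The limit of $2i\lambda F(\lambda)$ as $\lambda\to+\infty$ now shows that $m^-$ is absolutely continuous, with

$$(m^-)'=2\int_{\xi_w<0}\langle w,h\rangle\,d\pi_s+g_s(\mathbb R_-).$$

Put $(\kappa^-)^2=\int_{\xi_w<0}\|h\|^2d\pi_s+\sigma_s(\mathbb R_-)$. By (21) and (23), $|(m^-)'|\le2\kappa^-\sqrt{m^-}$. The same holds on the right, and $(\kappa^-)^2+(\kappa^+)^2\le\kappa^2$. Integration gives (29). ∎

### 5.4. Completion of the proof

There are two possibilities.

*Case $|\Omega|<\Delta$.* By Lemma 5, some $\xi_*$ strictly between $\xi_0$ and $\xi$ satisfies the hypothesis of Lemma 6. On the side containing $\xi$, the mass grows from zero to at least $4\eta$, so $\mathcal A\ge4\eta$. For the event $\mathcal S_r$, the mass on the other side also falls from $4\eta_0$ to zero, so $\mathcal A\ge4(\eta+\eta_0)$.

*Case $|\Omega|\ge\Delta$.* For $0<\omega<\pi$ and a positive definite matrix $P$, put

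$$\Gamma(s)=\sin\omega(1-s)\,\mathbb 1+P\sin\omega s,\qquad A=\Gamma'\Gamma^{-1}.$$

The matrix $A$ is Hermitian and satisfies $A'+A^2+\omega^2=0$. The first two terms on the right of (27) then equal $(\mathrm{Tr}\,AQ)'$. Integrating and using (28), we get

$$\mathcal A\ge4\sqrt3\,\omega\Delta+\frac\omega{\sin\omega}\Big\{\mathrm{Tr}[Q(0)+Q(1)]\cos\omega-\mathrm{Tr}\,[PQ(0)]-\mathrm{Tr}\,[P^{-1}Q(1)]\Big\}.$$

For $\mathcal S_r$ we have $Q(0)=\psi_0\psi_0^\dagger$ and $Q(1)=\psi_1\psi_1^\dagger$. If $\gamma>0$, choose

$$P=\frac{\psi_1\psi_1^\dagger}{\psi_0^\dagger\psi_1}+\mathbb 1-c_0c_0^\dagger .$$

Then $P\psi_0=\psi_1$, and each of the last two traces equals $4\gamma\sqrt{\eta\eta_0}$. If $\gamma=0$, both traces can be made arbitrarily small. Maximizing over $\omega$ gives $\mathcal A\ge W_\gamma(\eta)$. Together with the first case and Section 3, this proves (6).

For $\mathcal E_r$ we have $\mathrm{Tr}\,Q(1)=4\eta'$ for some $\eta'\ge\eta$. The choice $P=\sqrt{\eta'/\eta_0}\,\mathbb 1$ gives $\mathcal A\ge W_1(\eta')$, which proves (7).

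It remains to check when the bounds in (7) agree. Taking $\omega=\pi/4$ in (5) shows that $\inf_{\eta'}W_1(\eta')\to\infty$ as $\Delta\to\infty$. Both bounds then equal $4\eta$.

Finally, let $\gamma=1$ and $\eta\ge\eta_0$. The right side of (10) increases with $\omega$. At $\omega=\arccos\sqrt{\eta_0/\eta}$ it equals twice the upper bound on $\sqrt3\,\Delta$ in (8). Under (8) the maximizing $\omega$ therefore satisfies $\sqrt\eta\cos\omega\ge\sqrt{\eta_0}$. With this $\omega$ fixed, the braces in (5) do not decrease when $\eta$ is replaced by $\eta'\ge\eta$. Hence $W_1(\eta')\ge W_1(\eta)$, and the bounds agree. ∎

## 6. Conclusion

We have obtained the joint exponent for the amplitude, frequency and polarization of a noise-driven Manakov soliton from the field equation itself. The result reflects a simple alternative. If solitons visit almost every frequency between the initial and final ones, no combination of bound states and radiation is cheaper than one slowly deformed soliton. If they do not, the mass must be removed on one side of a barrier and supplied on the other. The adiabatic exponent is exact as long as the first mechanism is the cheaper one. Beyond that threshold it underestimates the probability exponentially.

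The limits are taken in a definite order: weak noise, then white noise, then long distance. We have not calculated prefactors or treated anisotropic noise, and the position and phase of the output are left free. Formula (6) covers all parameter values. For a receiver that records only an eigenvalue, the exponent is determined where the bounds (7) coincide, and is only bracketed elsewhere.

## Appendix. Derivation of the averaged equations

Here we prove Lemma 2.

**Compactness.** The norms $\|v_n(s)\|$ are bounded, because their derivatives are at most $\|h_n\|$. By (11) and the chain rule, $a(\lambda;v_n)$ and $Q(v_n)$ are bounded in $H^1(0,1)$. This gives the stated convergence. The bounds $|a|\le1$ and $|\ln a(iy)|\le M/(2y)+O(y^{-2})$ pass to the limit. They imply (14) for every $a_s$, with $\mu_s(\mathbb R)\le\mathrm{Tr}\,Q(s)$.

**Separation into pulses.** We use the profile decomposition for translations [17]. Every bounded sequence of pairs $(v_n,h_n)$ in $L^2$ has a subsequence with the following properties.

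- There are mutually diverging shifts $t_n^i$ along which it converges weakly to at most countably many nonzero profiles $(w^i,h^i)$.
- After enough profiles are subtracted, all weak limits of translates of the remainder are arbitrarily small.
- For every bounded, nonnegative, translation invariant quadratic form, the lower limit along the sequence is at least the sum over the profiles.

Pass to a further subsequence on which the power spectra converge vaguely. By the last property, the limit spectrum of $v_n+\varepsilon h_n$ is the sum of the spectra of the $w^i+\varepsilon h^i$ and a nonnegative measure $\nu+\varepsilon g+\varepsilon^2\sigma$. We claim that

$$a(\lambda;v_n+\varepsilon h_n)\to\prod_ia(\lambda;w^i+\varepsilon h^i)\;\exp\Big[-\frac i2\int\frac{d(\nu+\varepsilon g+\varepsilon^2\sigma)}{\lambda-k}\Big]. \tag{A.1}$$

For large $y$, use (13). Weak convergence of a field implies locally uniform convergence of $R^*u$ and $b$, by equicontinuity and uniqueness in the equation for $b$. Thus the neighbourhood of each profile contributes its own value of $\mathcal N$. Away from sufficiently many profiles $b$ is uniformly small, and the contribution is at most $M\sup|b|^2/(2y)$. This proves (A.1) for large $y$, and Vitali's theorem extends it to all $y>0$.

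Since $\delta a$ is Lipschitz on bounded sets, the derivatives at $\varepsilon=0$ also converge. The product can be differentiated term by term because $\sum_i(\|w^i\|^2+\|h^i\|^2)<\infty$. Profiles with $w^i=0$ do not contribute to the derivative, by (11).

**Averaging over $s$.** We encode the profiles by a compactification similar to that of Mukherjee and Varadhan [18]. For a pair $(v,h)$ put $\hat h=h/(1+\|h\|)$, and record:

- the number $\|h\|$;
- the Gram matrix and the matrix power spectrum of the components of $(v,\hat h)$;
- the measure $\int dT\,\delta_{(v,\hat h)(\cdot+T)}$ on a fixed ball of $L^2$, with the weak topology and the origin removed.

The last measures are locally bounded, uniformly in the pair, because $\int\langle v(\cdot+T),\varphi\rangle^2dT\le\|v\|^2\|\varphi\|_1^2$, and likewise for $\hat h$. With the vague topology on measures, the records with bounded $\|h\|$ form a relatively compact metrizable set.

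At a limit record, the last entry is the sum of the corresponding measures of the profiles. It determines them up to order and translation. By (A.1), $a$ and $\delta a$ extend continuously to limit records.

Let $\mathbb E_s$ denote the mean over the Young measure generated by the records of $(v_n(s),h_n(s))$. Define

$$\kappa^2=\mathbb E_s\|h\|^2,\qquad\pi_s=\mathbb E_s\sum_{w^i\ne0}\delta_{(w^i,h^i)},\qquad g_s=\mathbb E_s\,g,\qquad\sigma_s=\mathbb E_s\,\sigma .$$

Lower semicontinuity gives $\int\kappa^2ds\le\mathcal A$. Since $a$ and $Q$ converge uniformly, they equal $a_s$ and $Q(s)$ almost surely. Their derivatives in $s$ grow at most linearly in $\|h\|$, so they are uniformly integrable and converge weakly to their $\mathbb E_s$-means.

The derivative of (A.1) now gives (22). The inequality for quadratic forms gives (23). Applied to $\|h-Av\|^2$, it gives (24).

**Stationarity.** The noiseless flow $\Phi_z$ is weakly continuous on $L^2(\mathbb R)$ [19]. The proof applies to any $N$: Strichartz estimates and local smoothing give local compactness of solutions, and uniqueness identifies the limit.

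On an interval of fixed length $z$, we have $\int\|f_n\|\,dz=O(Z_n^{-1/2})$. Hence

$$\|v_n(s+z/Z_n)-\Phi_zv_n(s)\|\to0$$

uniformly in $s$. The shift $z/Z_n$ disappears on integration against a continuous function of $s$. It follows that, for almost every $s$, the measure $\int d\pi_s\int dT\,\delta_{w(\cdot+T)}$ is invariant under $\Phi_z$, first for rational $z$ and then for all $z$.

Any nonnegative weight with unit integral along each translation orbit recovers the $w$-marginal of $\pi_s$ from this measure. Both $M(w)^{-1}\int_0^1|w|^2dt$ and its composition with $\Phi_z$ are such weights, so the marginal is invariant. It is finite on each invariant set $\{M(w)\ge\epsilon\}$, and therefore decomposes into ergodic probability measures.

By Lemma 1, almost surely every $a(\cdot\,;w^i)$ is a Blaschke product. Uniqueness of the factorization (14), applied to (A.1) at $\varepsilon=0$, shows that $\nu=\nu_s$ and that the profiles together carry exactly the zeros of $a_s$. Taking means gives (21). ∎
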